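\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Radius of the Circular Kink on Granular Material in a Tilted Spinning Bucket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the radius of the circular kink on sand spun about a tilted axis, using a Coulomb model in which grains may flow in any direction along the surface. As the tilt decreases to the angle of internal friction, the ratio of this radius to the known radial stability threshold tends to an algebraic number, $2.384\ldots$, for every friction angle. The limiting free boundary problem is solved exactly, and its avalanche is bounded by two spiral fronts. At finite tilt, for surfaces of bounded slope, the radius is independent of history and obeys explicit upper and lower bounds.
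\end{abstract}
\maketitle

Friction allows a pile of sand to rest in many shapes, so a balance of forces seldom determines its surface. A spinning bucket shows this clearly. For a vertical axis, Vavrek and Baxter~\cite{Vavrek} compared the surface with the critical Coulomb profile, and Medina {\it et al.}~\cite{Medina} found that it depends on history. Baxter and Yeung~\cite{Yeung} accounted for a subcritical central region with a model of surface flow. Irie {\it et al.}~\cite{Irie} used the critical profile to measure friction under large body forces.

Yoon, Eom, Lee and Yu~\cite{Yoon} tilted the axis by an angle $\alpha$ larger than the friction angle $\theta$. They observed a circular kink between an avalanching core and a frozen rim. With lengths in units of $g/\omega^2$, where $\omega$ is the angular velocity, they showed that radial stability must fail inside
\begin{equation}
R_c=\sqrt{\sin2\epsilon/\sin2\theta},\qquad \epsilon=\alpha-\theta .
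\end{equation}
The observed kink radius $R_k$ is considerably larger. They attributed the excess to the spreading of avalanches, and studied it by simulating a one-dimensional automaton without azimuthal flow. We know of no later calculation of $R_k$.

Here we keep the whole two-dimensional surface and the full Coulomb condition. Let $0<\theta<\alpha<90^\circ$, and let the bucket have radius $L>1/\sin\theta$. In the model defined below, the surface comes to rest relative to the bucket outside a circle of radius $R_k(\alpha,\theta)$, and outside no smaller circle. This radius depends on neither the initial surface nor $L$. Our main result is
\begin{equation}
\lim_{\alpha\to\theta^+}\frac{R_k}{R_c}=\Lambda
=\left[2+\frac{2}{\nu}\left(\frac{1-3\nu}{4}\right)^{2/3}\right]^{1/2}=2.384\ldots,
\label{main}
\end{equation}
where $\nu\simeq0.14644$ is the root in $(0,1/3)$ of
\begin{equation}
(1-5\nu+15\nu^2+5\nu^3)^3=4(1-3\nu)^5 .
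\label{nu}
\end{equation}
At finite tilt we obtain
\begin{equation}
\max(R_s,R_d)\le R_k<1/\sin\theta ,
\label{bounds}
\end{equation}
where
\begin{equation}
R_s=\frac{\sqrt{\sin^2\alpha-\sin^2\theta}}{\sin\theta\cos\theta},\qquad
R_d=\frac{\zeta\cos\epsilon}{\sin\theta},\qquad
\frac{\zeta}{\artanh\zeta}=\gamma\equiv1-\tan\theta\tan\epsilon ,
\end{equation}
with $0<\zeta<1$. We also show that a steady surface must have a discontinuity of slope at $R_k$ whenever $R_k>R_s$.

The physical assumptions are those of Ref.~\cite{Yoon}: only surface grains move, inertia is neglected, yielding follows Coulomb's law, and relaxation is instantaneous. We describe the surface by a height $h(X,Y,t)$, and assume that its slope stays bounded and that the bottom stays covered. The coordinates do not rotate. The height is measured along the axis, $X$ points downhill, $(R,\phi)$ are polar coordinates, and time is in units of $1/\omega$. Gravity and the centrifugal force add up to a force along $-\vec n$, where
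\begin{equation}
\vec n=(-X-\sin\alpha,\,-Y,\,\cos\alpha).
\end{equation}
A surface is called {\it stable} if its normal lies within the angle $\theta$ of $\vec n$. For $\vec p=\nabla h$ this reads
\begin{equation}
F(\vec p)\equiv|\vec n|\cos\theta\sqrt{1+p^2}-\vec n\cdot(-\vec p,1)\le0 .
\label{F}
\end{equation}
The function $F$ is convex in $\vec p$. Conditions on slopes are meant almost everywhere, so kinks are allowed.

We first ask where a stable surface can be axisymmetric. Its normal then has no azimuthal component, which requires $|n_\phi|\le|\vec n|\sin\theta$. With $\xi=\sin\alpha\cos\phi$, this is
\[
(\xi+R\sin^2\theta)^2+(R^2-R_s^2)\sin^2\theta\cos^2\theta\ge0 .
\]
Note that $R_s<1/\sin\theta$. For $R<R_s$ the first term therefore vanishes at some $\phi$, and the condition fails.

For $R>R_s$, put $\vec p=(X,Y)/\kappa$ with $\kappa>0$. The inequality $2|\vec n|\cos\theta\sqrt{\kappa^2+R^2}\le|\vec n|^2+(\kappa^2+R^2)\cos^2\theta$ gives
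\[
2\kappa F\cos^2\theta\le(\kappa\cos^2\theta-\cos\alpha)^2-\Gamma^2,\qquad
\Gamma=\sin\theta\cos\theta\sqrt{R^2-R_s^2}.
\]
Thus $F<0$ around the whole circle for every radial slope strictly between $s_\pm=R\cos^2\theta/(\cos\alpha\mp\Gamma)$. The width of this range is
\begin{equation}
\Delta(R)=s_+-s_-=\frac{R\sin2\theta\sqrt{R^2-R_s^2}}{1-R^2\sin^2\theta},
\label{Delta}
\end{equation}
and we set $s_+=\Delta=\infty$ for $R\ge1/\sin\theta$. In particular, the paraboloid $h_0=R^2\cos^2\theta/(2\cos\alpha)$ has $F<0$ for all $R>R_s$.

A second restriction is nonlocal. On the diameter $Y=0$, for $|X|<\cos\epsilon/\sin\theta$, Eq.~(\ref{F}) implies
\[
\partial_Xh\ge\frac{\sin\epsilon+X\cos\theta}{\cos\epsilon+X\sin\theta}.
\]
Integration gives, for $z=R\sin\theta/\cos\epsilon<1$,
\[
h(R,0)-h(-R,0)\ge\frac{2\cos\epsilon\cos\theta}{\sin^2\theta}\,(z-\gamma\artanh z).
\]
The right side is positive for $0<R<R_d$. Hence no stable surface is axisymmetric on an annulus inside $\max(R_s,R_d)$. No rule for the flow has been used so far.

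To describe the motion we adapt the critical slope model of Prigozhin~\cite{Prigozhin} and of Aronsson {\it et al.}~\cite{AEW}. (A variational model for rotating containers was given by Elperin and Vikhansky~\cite{Elperin}.) Grains flow only where $F=0$, and they follow the tangential part of the force. The projection of that part on the $XY$ plane is $-\partial F/\partial\vec p$. Conservation of mass then gives
\begin{equation}
\partial_th+\partial_\phi h+\nabla\cdot\vec q=0,\qquad
\vec q=-\lambda\,\partial F/\partial\vec p,\qquad\lambda\ge0,\qquad\lambda F=0,
\label{flow}
\end{equation}
with no flux through the wall. By convexity, $\vec q\cdot\nabla(v-h)\ge0$ for every stable surface $v$. Integrating over the bucket, we find
\begin{equation}
\int(v-h)\,\partial_th+B(v,h)\ge0,\qquad B(v,h)\equiv\int v\,\partial_\phi h=-B(h,v).
\label{VI}
\end{equation}
As usual~\cite{Prigozhin}, this inequality for a stable $h$ is taken as the precise form of the model.

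A stable surface is {\it steady} if $B(v,h)\ge0$ for all stable $v$. For a steady surface, let $R_k\le L$ be the smallest radius outside which $\partial_\phi h=0$. We will use the following test, whose idea comes from Melan's shakedown theorem and the theory of cyclic plasticity~\cite{Melan}.

{\it If $h$ is steady, $v$ is stable and $B(v,h)=0$, then $\partial_\phi h=0$ in any open region where $\nabla v$ is continuous and $F(\nabla v)<0$.}

Indeed, $v\pm\eta$ is stable for every sufficiently small smooth $\eta$ supported in that region, so $B(\eta,h)=0$.

The test limits how far avalanches reach. Fix $\rho$ with $R_s<\rho<R_k$, and let $\osc_\rho h$ be the maximum minus the minimum of $h$ on the circle $R=\rho$. On $[\rho,L]$ choose continuous slopes with $s_-<s_1<s_2<s_+$. Let $V_1(R)$ start from the maximum with slope $s_1$, and let $V_2(R)$ start from the minimum with slope $s_2$. Replacing $h$ outside $\rho$ by $\min(h,V_1)$, or by $\max(h,V_2)$, gives a stable surface $v$. On each circle $v$ is a function of $h$, so $B(v,h)=0$. Therefore $\partial_\phi h=0$ wherever $h>V_1$ or $h<V_2$. Once $V_2$ has overtaken $V_1$, this covers every point. Letting $s_1\to s_-$ and $s_2\to s_+$, we obtain
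\begin{equation}
\int_\rho^{R_k}\Delta(R)\,dR\le\osc_\rho h .
\label{reach}
\end{equation}
The integral of $\Delta$ diverges at $1/\sin\theta$, so $R_k<1/\sin\theta$. Together with the two restrictions above, this proves Eq.~(\ref{bounds}).

Equation~(\ref{reach}) also produces the kink. If the slope were continuous across $R_k$, the radial slope on that circle would be independent of $\phi$. Then $\osc_\rho h/(R_k-\rho)$ would tend to zero as $\rho\to R_k$. For $R_k>R_s$, however, its lower limit is at least $\Delta(R_k)>0$. To see when this applies, note that $(\artanh\zeta)/\zeta<(1-\zeta^2)^{-1/3}$, by comparison of Taylor coefficients. Hence $\zeta^2>1-\gamma^3$, while $(R_s\sin\theta/\cos\epsilon)^2=1+\tan^2\epsilon-\gamma^2$. Thus $R_d>R_s$ if $\tan\epsilon\le\gamma^2\tan\theta$. For sand with $\theta=34^\circ$, this includes all tilts up to $54^\circ$.

We next show that $R_k$ is unique. Take a steady surface with $R_k<L$, and replace its outer part by $h_0$ plus a matching constant. The result $h_*$ is steady in this bucket and in every wider one, since $\partial_\phi h$ is unchanged. For any other steady $h$, both $B(h_*,h)$ and $B(h,h_*)$ are nonnegative, so both vanish. By the test, $h$ is axisymmetric outside $R_k$. Exchanging the two surfaces shows that their radii are equal.

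The same radius governs every motion. Equation~(\ref{VI}) conserves mass and can be written as $\frac12\frac{d}{dt}\int(h-v)^2\le B(v,h)$. The time averages of $h$ have bounded slope, so they have uniform limit points, and the inequality shows that these are steady. If the surface comes to rest in the bucket outside some circle, the limit points are axisymmetric there. That circle thus has radius at least $R_k$. Conversely, let $\eta$ be a small smooth function that turns with the bucket and is supported in $R>R_k$. Putting $v=h_*\pm\eta$ in Eq.~(\ref{VI}) and using $B(h_*,h)\le0$ gives
\[
\left|\frac{d}{dt}\int\eta h\right|\le-\frac12\frac{d}{dt}\int(h-h_*)^2 .
\]
Every such $\int\eta h$ therefore converges as $t\to\infty$. Since the slope is bounded, $h$ converges uniformly for $R\ge R_k$ in the frame of the bucket. The shape of this frozen rim can depend on history, although its inner radius cannot.

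We now turn to the onset, $\epsilon\to0$. Introduce the scaled variables
\begin{equation}
\delta^2=\frac{\epsilon}{\sin\theta\cos\theta},\qquad (X,Y,R)=\delta\,(x,y,r),\qquad
h=\tfrac12R^2\cos\theta+\epsilon\delta\,u ,
\end{equation}
so that $R_c/\delta\to1$. The slope is $\vec p_0+\epsilon\nabla u$, where $\vec p_0=(X,Y)\cos\theta$ and $\nabla$ now acts on $(x,y)$. For bounded $r$, expansion of Eq.~(\ref{F}) gives
\begin{equation}
\begin{gathered}
F(\vec p_0)=\epsilon\sin\theta\,[G+O(\delta)],\qquad G=1-x^2-y^2/2,\\
-\partial F/\partial\vec p\,(\vec p_0)=(\sin\theta,0)+O(\delta).
\end{gathered}
\label{expand}
\end{equation}
To leading order the flux, of scaled size $m$, is along $x$, and the steady problem has no parameters:
\begin{equation}
\partial_\phi u+m_x=0,\qquad u_x\ge G,\qquad m\ge0,\qquad m\,(u_x-G)=0 .
\label{limit}
\end{equation}
We first solve Eq.~(\ref{limit}), and then prove that it gives the limiting radius of the full model.

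Put $k=2-y^2$ and, for $r\ge\sqrt2$, $w=\sqrt{r^2-2}$. Let $W=\sqrt{\Lambda^2-2}$, for the moment unknown. We seek an avalanche region
\[
A=\{\,|y|<\sqrt2,\ -a(y)<x<b(y)\,\},\qquad a(y)=b(-y).
\]
The rest of the disc $r\le\Lambda$ consists of a part $S_+$ above and to the left of $A$, and a part $S_-$ below and to the right. With an odd function $f(y)$, the solution is
\begin{equation}
u_*=\begin{cases}
kx/2-x^3/3+f(y)&\text{in }A,\\
\pm(W^3-w^3)/3&\text{in }S_\pm,\\
0&\text{for }r\ge\Lambda .
\end{cases}
\label{sol}
\end{equation}
The quantity $\partial_xu_*-G$ vanishes in $A$, equals $(x\mp w)^2/2$ in $S_\pm$, and is positive for $r>\Lambda$. Also $\partial_\phi u_*=xf'-yk/2$ in $A$, and $\partial_\phi u_*=0$ elsewhere. Hence Eq.~(\ref{limit}) holds with
\begin{equation}
m=\tfrac12f'(y)\,(b-x)(x+a)\ \text{ in }A,\qquad m=0\ \text{ elsewhere},
\end{equation}
provided that $u_*$ is continuous, $f'>0$, and
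\begin{equation}
(b-a)f'=yk .
\label{mass}
\end{equation}

These conditions can be integrated. At the two fronts $x=b$ and $x=-a$, let $\tau_+$ and $\tau_-$ be the values of $\tau=|x|+w$. Then $|x|=(\tau+k/\tau)/2$ and $w=(\tau-k/\tau)/2$. Define
\[
Q(\tau)=\tau^3-3k\tau,\qquad P(\tau)=\tau^5-5k\tau^3+15k^2\tau+5k^3/\tau .
\]
Since $Q=4(|x|^3+w^3)-6k|x|$, continuity at the fronts means
\begin{equation}
Q(\tau_\pm)=4W^3\pm12f .
\label{Q}
\end{equation}
For $0\le k\le2$ and $|f|\le W^3/3$, this fixes $\tau_\pm\ge\sqrt{3k}$, with $b>a$ when $f>0$. Direct differentiation gives
\begin{equation}
|x|\,dQ=6\tau^2w\,dw-3k\,dk,\qquad dP=\tfrac{20}{3}w^2\,dQ+40k|x|\,dk .
\label{diff}
\end{equation}
The function $H(f,k)=P(\tau_+)+P(\tau_-)$ therefore satisfies
\begin{equation}
dH=40(a+b)\,[\,2(b-a)\,df+k\,dk\,].
\label{dH}
\end{equation}
Thus Eq.~(\ref{mass}) says that $H$ is constant.

Continuity along the upper edge of $A$ requires $f=W^3/3$ at $k=0$. There $\tau_+=2W$ and $\tau_-=0$, so $H=32W^5$. At $y=0$ we have $k=2$, $f=0$ and $\tau_+=\tau_-=\tau$. Hence
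\[
Q(\tau)=4W^3,\qquad P(\tau)=16W^5 .
\]
With $\nu=2/\tau^2$, these are Eq.~(\ref{nu}) and the value of $\Lambda$ in Eq.~(\ref{main}). There is exactly one root, because by Eq.~(\ref{diff}) the ratio $P^3/Q^5$ increases from $1$ to $\infty$ as $k/\tau^2$ goes from $0$ to $1/3$.

It remains to check that these equations define a surface of the assumed form. On the rectangle $0\le f\le W^3/3$, $0\le k\le2$, the function $H$ is continuous and strictly increasing in each variable. It equals $32W^5$ at the corners $(0,2)$ and $(W^3/3,0)$. That level set is thus a monotone curve joining the corners, and it defines $f(y)$ with $f'>0$ for $0<y<\sqrt2$. Near $(0,2)$, $H$ is smooth and even in $f$, with $H_{ff}>0$ and $H_k>0$. The odd extension of $f$ is therefore smooth, and $f'(0)>0$. On the front $x=b(y)$, Eqs.~(\ref{mass})--(\ref{diff}) give
\[
\tau_+^2\,w\,\frac{dw}{dy}=(a+b)f'>0 .
\]
This front is a spiral that runs outward from $(0,-\sqrt2)$ to the point $(W,\sqrt2)$ on the circle $r=\Lambda$. The other front is its image under a half turn. Hence $A$ lies inside the disc, and $u_*$ is continuous with bounded slope. The flux $m$ is continuous and is positive in $A$. Since $w$ is monotone on the fronts, $a$ and $b$ have bounded variation, so $m_y$ is integrable. We also note that
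\begin{equation}
\int mG=\int m\,\partial_xu_*=\int u_*\,\partial_\phi u_*=0 .
\label{mG}
\end{equation}

The solution is unique inside the kink. Let $(u,\tilde m)$ be another solution of Eq.~(\ref{limit}) in a larger disc, with bounded slope and no flux through the wall. Using Eq.~(\ref{mG}) for both solutions,
\[
\int m\,(u_x-G)+\int\tilde m\,(\partial_xu_*-G)=B(u,u_*)+B(u_*,u)=0 .
\]
Both integrands are nonnegative. Hence $\tilde m=0$ outside $A$, and $u-u_*=j(y)$ in $A$. Mass balance on each chord of $A$ gives $(b^2-a^2)j'=0$, so $j$ is constant. Every circle with $r<\Lambda$ meets $A$, so $u-u_*$ is constant on the whole disc $r\le\Lambda$.

The expansion alone does not establish Eq.~(\ref{main}), because a weak flow of higher order could extend beyond $\Lambda$. We therefore return to the full model. Let $u$ be any exact steady surface at small $\epsilon$, in scaled variables, with $L\ge4\delta$. Below, $C$ denotes constants that depend only on $\theta$. We need three facts for $r\le4$.

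First, $F$ lies above its tangent plane at $\vec p_0$. By Eq.~(\ref{expand}),
\begin{equation}
D\equiv u_x+\delta\sigma u_y-G+C\delta\ge0 ,
\label{D}
\end{equation}
where $\sigma(x,y)$ and its derivatives are bounded uniformly in $\delta$. Second, at $\vec p_0\pm(0,6\delta/\cos\theta)$ we have $F=O(\delta^2)$, and $-\partial F/\partial\vec p$ has components $\sin\theta+O(\delta)$ and $\delta(y\sin^2\theta\mp6)+O(\delta^2)$. The tangent planes at these two points give
\begin{equation}
u_x\ge\delta|u_y|-C .
\label{cone}
\end{equation}
Third, the second derivatives of $F$ are bounded, so a scaled surface $v$ is stable wherever
\begin{equation}
v_x\ge G+C\delta(1+|\nabla v|)+C\delta^2|\nabla v|^2 .
\label{suff}
\end{equation}

Choose $v=u_*+C_1\delta\,x\chi(r)$, where the smooth cutoff $\chi$ equals $1$ for $r\le\Lambda$ and $0$ for $r\ge3$. Beyond $r=4$, continue the corresponding height by $h_0$ plus a constant. By Eq.~(\ref{suff}), this surface is stable for a large fixed $C_1$ and small $\delta$. Hence $E\equiv B(v,u)\ge0$. In the annulus $\Lambda<r<4$ we have $G<-1$. If $\eta$ is supported there, $v\pm\eta$ is still stable when $|\eta_x|+\delta|\eta_y|$ is below a fixed small constant. Therefore, for every $\eta$ supported in the annulus,
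\begin{equation}
|B(\eta,u)|\le CE\,\sup\,(|\eta_x|+\delta|\eta_y|).
\label{weak}
\end{equation}

We claim that, for $\Lambda<\rho\le3$ and any $\ell>0$ small compared with $\rho-\Lambda$,
\begin{equation}
\osc_\rho u\le C\ell+C_\ell E ,
\label{osc}
\end{equation}
where $C_\ell$ depends on $\ell$ but not on $\delta$. To prove this, take a point $(x_0,y_0)$ at a radius $r_0$ near $\rho$, with $|x_0|\ge\ell$. Its patch is the set $|r-r_0|\le\ell^3$, $|y-y_0|\le\delta\ell^3$, $xx_0>0$, whose extent in $x$ is $O(\ell^2)$. Let $\bar u$ be the average of $u$ over the patch with weight proportional to $\psi(r-r_0)\,dr\,dy$, where $\psi\ge0$ is a smooth bump of unit integral on $[-\ell^3,\ell^3]$. These averages have two properties.

(a) Two averages with the same $r_0$ differ by at most $C_\ell E$. To see this, take $\eta=\psi(r-r_0)\Theta/r$. Around each circle, $\Theta$ rises by one across the first patch and falls by one across the second, linearly in $y$, and is constant elsewhere. Then $B(\eta,u)$ is the difference of the averages, and $|\eta_x|+\delta|\eta_y|\le C_\ell$. Equation~(\ref{weak}) applies.

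(b) A shift in the positive $x$ direction by $d\ge\ell$ lowers $\bar u$ by at most $Cd$. This follows from Eq.~(\ref{cone}), since every segment joining the two patches has $|dy/dx|\le\delta$. The same holds if either average is replaced by the value at the center.

Apply (b) on both halves of the $x$ axis, and connect the halves by (a). It follows that all averages with $|r_0-\rho|\le3\ell$ agree to within $C\ell+C_\ell E$. Each point on the circle $r=\rho$ has an allowed patch center on its left and another on its right, at distance $\ell$ or $3\ell$. By (b), its height is bounded by these two averages up to $C\ell$. This proves Eq.~(\ref{osc}).

We can now show that $E$ is small. Let $N$ be the maximum minus the minimum of $u$ on the disc $r\le3$. Equation~(\ref{osc}) with $\rho=3$ and fixed $\ell$, together with $u_x\ge-C$ along chords, gives $N\le C(1+E)$. Integration by parts and Eq.~(\ref{mG}) give
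\[
E=-\int m\,u_x+O(\delta N),\qquad \int mD=\int m\,u_x+O(\delta+\delta N).
\]
Adding these, we get $E+\int mD\le C\delta(1+E)$. Both terms on the left are nonnegative, so for small $\delta$
\begin{equation}
E+\int mD\le C\delta .
\label{small}
\end{equation}

The first term bounds the radius from above. By Eq.~(\ref{osc}), $\osc_\rho u\to0$ for every $\rho$ in $(\Lambda,3]$. Since $\Delta(\delta r)/\epsilon\to2rw>0$, Eq.~(\ref{reach}) gives $\limsup R_k/\delta\le\Lambda$.

The second term bounds it from below. Suppose that $R_k/\delta\le\rho<\Lambda$ along a sequence $\delta\to0$. Choose a closed annular sector in $A$ with $r>\rho$. There $m$ has a positive lower bound and $u=u(r)$. By Eq.~(\ref{small}), $u'(r)(x+\delta\sigma y)/r$ tends to $G$ in the mean over the sector. This would make $G=1-r^2/2-x^2/2$ proportional to $x$ on circular arcs, which it is not. Hence $R_k/\delta\to\Lambda$, and Eq.~(\ref{main}) is proved.

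For $\theta<45^\circ$ and small $\epsilon$, steady surfaces of bounded slope do exist. In a bucket of radius $4\delta$, Eq.~(\ref{F}) itself bounds the slope by $\tan2\theta+O(\delta)$. The stable surfaces of zero mean then form a convex set, compact in the uniform norm, which contains the paraboloid normal to $\vec n$. For a separately continuous bilinear form on a compact convex set, the minimax theorem~\cite{Sion} allows the maximum and minimum to be exchanged. Thus
\[
\max_h\min_vB(v,h)=\min_v\max_hB(v,h)\ge\min_vB(v,v)=0,
\]
and a maximizing $h$ is steady. We have just shown that its $R_k$ is less than $4\delta$, so it extends to every wider bucket. For other angles, the existence of a motion with bounded slope remains an assumption.

The exact solution gives a simple picture of the kink. Stability at single points requires only $R_k\ge R_s\simeq\sqrt2R_c$, and matching heights across a diameter requires $R_k\ge R_d\simeq\sqrt3R_c$. Conservation of mass along the other chords pushes the radius out to $2.384R_c$. Sand just inside this circle is crossed by an avalanche twice in each turn. Each crossing switches its slope between the two extremes that can survive a full turn, which differ by $2\Lambda W\epsilon\simeq9.15\,\epsilon$. The frozen rim cannot join both of them smoothly. The spiral fronts may be related to the whirling motion reported in Ref.~\cite{Yoon}. We have derived them only for the limiting problem, whereas the limit of the radius is proved for the full model.

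For $\theta=34^\circ$ and $\alpha=45^\circ$, Ref.~\cite{Yoon} reports $R_k\simeq1.2$, while $R_c=0.64$. Equation~(\ref{bounds}) gives $1.04<R_k<1.79$ with no adjustable parameter. Extrapolation of Eq.~(\ref{main}) would give $1.52$, but $\delta=0.64$ is not small there, and a test of that law needs a tilt closer to $\theta$. The bounds tighten at large tilt. At $70^\circ$ they give $1.62<R_k<1.79$, compared with $R_c=1.01$.

In summary, we have calculated the kink radius in a tilted spinning bucket from Coulomb's law and conservation of mass, with azimuthal flow included. For surfaces of bounded slope, the radius is independent of history and lies between explicit bounds. Near the onset it is asymptotic to $2.384\sqrt{\sin2(\alpha-\theta)/\sin2\theta}$, with the constant given exactly by Eqs.~(\ref{main}) and (\ref{nu}). An exact value at finite tilt remains open.

\end{document}
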